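\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Loss of uniqueness for a sublinear heat equation]
{Loss of uniqueness in finite time for sign-changing solutions of a sublinear heat equation}
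\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35A02, 35K58; Secondary 35C06, 35B05, 35K67, 58E05.}
\keywords{Sublinear heat equation; Hardy parabolic equation; sign-changing solutions;
non-uniqueness; backward self-similar solutions; nodal set.}

\begin{abstract}
We study the uniqueness of sign-changing solutions of
$\partial_tu-\Delta u=|x|^{-\gamma}|u|^{q-1}u$ in $\R^N$, a question left open by Loayza and
Majdoub. If the initial datum crosses zero transversally and is not too small at infinity,
the solution is unique for a short time. We prove that this uniqueness can break down later,
for every $N\ge2$, $0<q<1$ and $0\le\gamma<2$. There is a smooth datum of this kind whose
solution is unique exactly up to a finite time $T>0$, and then splits into bounded solutions
which take opposite signs, of size at least $c(t-T)^{1/(1-q)}$, at the same points. On the
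other hand, along every line of data in a fixed positive direction, global uniqueness fails
at most countably often. The splitting is produced by new non-radial backward self-similar
solutions in the plane, which accumulate at an unstable homogeneous steady state. They are
obtained by an equivariant variational argument in a cone of angularly monotone functions.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

The subject of this paper is the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
\partial_tu-\Delta u=|x|^{-\gamma}F(u)&\text{in }\R^N\times(0,\infty),\\
u(x,0)=u_0(x)&\text{in }\R^N,
\end{cases}
\qquad F(u):=|u|^{q-1}u,
\end{equation}
where $N\ge2$, $0<q<1$ and $0\le\gamma<2$. The datum belongs to the space $C_b(\R^N)$ of
bounded continuous functions and may change sign. We set
\[
\beta:=\frac1{1-q},\qquad \alpha:=2\beta,\qquad \jx:=(1+|x|^2)^{1/2},\qquad
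\psi(x):=\jx^{-\gamma}.
\]
Thus $\alpha>2$ and $q\alpha=\alpha-2$. Let $S(t)$ be the heat semigroup.

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:main} on $[0,T]$ is a bounded continuous function on
$\R^N\times[0,T]$ such that
\[
u(t)=S(t)u_0+\Psi[F(u)](t),\qquad
\Psi[g](t):=\int_0^tS(t-s)\big(|\cdot|^{-\gamma}g(s)\big)\,ds .
\]
It is \emph{global} if it is defined and is a solution on $[0,T]$ for every $T>0$.
\end{definition}

Solutions are classical for $t>0$, except at $x=0$ when $\gamma>0$. If $\gamma>0$ and
$u_0\in C_0(\R^N)$, they belong to $C([0,T];C_0(\R^N))$, which is the class used in
\cite{LM1,LM2}. Every datum has a least global solution $\underline u$ and a greatest one
$\overline u$ (Lemma~\ref{lem:extremal}). We define the \emph{uniqueness time}
\[
T^*(u_0):=\sup\{T\ge0:\ \underline u=\overline u\ \text{ in }\R^N\times[0,T]\}\in[0,\infty].
\]

\subsection*{Background}
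Since $F$ is not Lipschitz continuous at zero, the datum $u_0\equiv0$ has many solutions.
Among nonnegative solutions this is the only obstruction. Uniqueness for
$0\le u_0\not\equiv0$ was proved by Aguirre and Escobedo \cite{AE} for $\gamma=0$. For
$\gamma>0$ and data in $C_0(\R^N)$, it was obtained for small $\gamma$ in \cite{LM1}, under
the condition $\gamma<N(1-q)$ by Ioku and Nitta \cite{IN}, and on the whole range by Loayza
and Majdoub \cite{LM2}. See \cite{FW,CDE} for bounded domains. All these results rest on two
facts: a nontrivial solution becomes positive at once, and $F$ is concave on $(0,\infty)$.

\subsection*{The uniqueness problem for sign-changing solutions}
Both facts are lost when the solution changes sign, and the uniqueness of such solutions is
posed as an open problem in \cite[Section~7]{LM2}. Some condition on the zeros of the datum
is needed: for instance, Meyer and Needham \cite{MN} found sign-changing self-similar
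solutions issued from $u_0\equiv0$. The natural substitute for positivity is
transversality, which is also the usual hypothesis for Heaviside sources in one dimension
\cite{FN,GH}.

\begin{definition}\label{def:reg}
A datum $u_0\in C_b(\R^N)\cap C^1(\R^N)$ is \emph{regular} if $\nabla u_0\ne0$ on
$\{u_0=0\}$, if $\liminf_{|x|\to\infty}|x|^{\gamma\beta}|u_0(x)|>0$, and if $u_0(0)\ne0$ in
the case $\gamma>0$.
\end{definition}

The nodal set of a regular datum is a compact hypersurface, possibly empty. The rate
$|x|^{-\gamma\beta}$ is that of the lower bound satisfied at positive times by nontrivial
nonnegative solutions \cite{LM1}. The real question is whether a regular datum determines
its solution \emph{for all time}, or whether the evolution can create by itself a zero
which is degenerate enough to destroy uniqueness.

\subsection*{Main results}
We begin with two positive statements, whose proofs are short.

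\begin{theorem}\label{thm:unique}
Let $N\ge2$, $0<q<1$ and $0\le\gamma<2$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $u_0$ is regular, then $T^*(u_0)>0$.
\item If $u_0\in C_b(\R^N)$, then $T^*(u_0+c\psi)=\infty$ for all but countably many $c\in\R$.
\end{enumerate}
\end{theorem}

Our main result shows that (i) cannot be made global, and that exceptional values of $c$ in
(ii) occur even at smooth regular data. For $x=(x',x_N)\in\R^{N-1}\times\R$, put
\[
\xi(x):=(|x'|-1,\,x_N)\in\R^2,\qquad \Sigma:=\{x:\ \xi(x)=0\}.
\]
The set $\Sigma$ is a sphere of codimension two; it is a pair of points if $N=2$. A function
of $x$ which depends only on $\xi(x)$ is called \emph{invariant} and is also regarded as a
function of $\xi$.

\begin{theorem}\label{thm:main}
Let $N\ge2$, $0<q<1$ and $0\le\gamma<2$. There exist $T\in(0,\infty)$ and a regular invariant
datum $u_0\in C^\infty(\R^N)$, equal to $\jx^{-\gamma\beta}$ outside a compact set, such that
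$T^*(u_0)=T$. More precisely:
\begin{enumerate}[label=\rm(\roman*)]
\item Problem \eqref{eq:main} has exactly one solution $u$ on $[0,T]$.
\item There are $c,\tau>0$ such that
\[
\underline u(x,t)\le-c\,(t-T)^{\beta},\qquad \overline u(x,t)\ge c\,(t-T)^{\beta}
\qquad\text{for }x\in\Sigma,\ T\le t\le T+\tau .
\]
\item In the variable $\xi$, we have $(T-t)^{-\beta}u(\sqrt{T-t}\,y,t)\to f(y)$ as
$t\uparrow T$, locally uniformly in $y\in\R^2$, where $f$ is one of the profiles of
Theorem~\ref{thm:profile} below.
\end{enumerate}
\end{theorem}

It follows that no selection rule can make the problem well posed.

\begin{corollary}\label{cor:sel}
There is no way of assigning a global solution to each datum in $C_b(\R^N)$ (or in
$C_0(\R^N)$, if $\gamma>0$) so that its values depend continuously on the datum, in the
uniform norm, at the datum $u_0$ of Theorem~\ref{thm:main}.
\end{corollary}

To describe the profiles, fix an integer $k>\alpha$ and use polar coordinates $(r,\theta)$
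in $\R^2$. The equation $\Delta\Phi+F(\Phi)=0$ has a homogeneous solution
$\Phi=r^\alpha\phi(\theta)$ with $2k$ nodal rays; see Soave and Terracini \cite{ST} and
Section~\ref{sec:branch}. The function
\begin{equation}\label{eq:U}
U(\xi,t):=(-t)^\beta f\big(\xi/\sqrt{-t}\,\big),\qquad t<0,
\end{equation}
solves $\partial_tU-\Delta U=F(U)$ if and only if
\begin{equation}\label{eq:profile}
\Delta f-\tfrac12\,y\cdot\nabla f+\beta f+F(f)=0\qquad\text{in }\R^2 .
\end{equation}
The steady state $\Phi$ is one solution of \eqref{eq:profile}, but it vanishes to order
$\alpha$ at all times. We need solutions for which such a zero appears only at $t=0$. We
call a zero of a function \emph{critical} if the gradient vanishes there, and
\emph{degenerate} if in addition the Hessian is singular.

\begin{theorem}\label{thm:profile}
Let $0<q<1$, let $k>\alpha$ be an integer, and let $\eps>0$. Equation \eqref{eq:profile} has
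a solution $f\in C^2(\R^2)$, with $|f|\le C(1+|y|)^\alpha$, such that:
\begin{enumerate}[label=\rm(\roman*)]
\item $f(0)\ne0$, and $f$ has at most finitely many critical zeros, none of them degenerate;
\item $|f|^{q-1}\in L^p(\R^2)$ for $1<p<\beta$;
\item $U$ extends to a function which is locally of class $C^{2+q,1+q/2}$ in
$\R^2\times(-\infty,0]$, and $U_0:=U(\cdot,0)=r^\alpha\phi_0(\theta)$, where $\phi_0$ has
only simple zeros and $\|\phi_0-\phi\|_{C^1}\le\eps$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:main}
~\begin{enumerate}[label=\rm(\alph*)]
\item The singularity of the weight plays no role, since $0\notin\Sigma$. To our knowledge,
Theorem~\ref{thm:main} is new already for $\partial_tu-\Delta u=|u|^{q-1}u$ in the plane.
\item Non-uniqueness caused by an unstable singular steady state is known in the quenching
problem \cite{Wi}, and several continuations after blow-up are known for supercritical powers
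\cite{FM}. In Theorem~\ref{thm:main}, both the solution and the reaction term stay bounded
near $\Sigma$.
\item The closest analogue is the fattening of smooth surfaces under mean curvature flow,
established by Ilmanen and White \cite{IW} and, using \cite{LZ,CDS}, by Ketover \cite{Ke}.
Our proof has the same outline as the latter: find a shrinking solution whose final cone has
several evolutions, and then realize it from admissible data.
Theorem~\ref{thm:unique}(ii) is the counterpart of the familiar fact that only countably many
level sets can fatten.
\item The existence of $f$ is a variant of the theorems of Clark \cite{Cl}, Kajikiya
\cite{Ka} and Liu and Wang \cite{LW} on small critical points of even functionals. Here the
symmetry has an infinite-dimensional fixed set and we work in a cone, so we give a direct
proof. We also use a monotonicity formula of the type introduced in \cite{GK,We}, and the
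topological shooting method of \cite{BK,MZ}; see \cite{CRS} for its use near backward
self-similar solutions.
\end{enumerate}
\end{remark}

\subsection*{Organization and notation}
Section~\ref{sec:tools} contains general tools and the proof of Theorem~\ref{thm:unique}. In
Section~\ref{sec:branch} we show that every datum close to $\Phi$ near $\Sigma$ has two
solutions of opposite signs. Theorem~\ref{thm:profile} is proved in
Section~\ref{sec:profile}, and Theorem~\ref{thm:main} and Corollary~\ref{cor:sel} in
Section~\ref{sec:proof}. Section~\ref{sec:concl} lists some open questions.

We write $B_R$ for the disc of radius $R$ about the origin of $\R^2$, and
$\rho(y):=e^{-|y|^2/4}$. The norms of $L^2_\rho=L^2(\R^2,\rho\,dy)$ and of the corresponding
Sobolev space $H^1_\rho$ are $\|\cdot\|$ and $\|\cdot\|_1$. The operator
$\cL:=\Delta-\frac12y\cdot\nabla$ is self-adjoint in $L^2_\rho$. We use the standard facts
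that $H^1_\rho$ embeds compactly in $L^2_\rho$ and that $\||y|g\|\le C\|g\|_1$, as well as
the local $L^p$ and Schauder estimates of \cite{LSU}. Constants may depend on $N$, $q$,
$\gamma$ and $k$.

\section{Preliminaries}\label{sec:tools}

For real numbers $a$ and $w\ne0$ we have
\begin{equation}\label{eq:chord}
q\,(|a|+|w|)^{q-1}\le\frac{F(a+w)-F(a)}{w}\le2|a|^{q-1}.
\end{equation}
The first inequality follows from $F'(s)=q|s|^{q-1}$. For the second we may take $a=1$. The
quotient is then at most $1$ if $1+w\ge0$, by concavity, and it equals $(1+b^q)/(1+b)\le2$ if
$1+w=-b<0$.

\subsection{Extremal solutions}
We recall that $S(t)|\cdot|^{-\gamma}\le C(|x|+\sqrt t)^{-\gamma}$ for $t>0$; see the proof
of \cite[Lemma~2.2]{LM2}. The heat kernel $G_t$ satisfies $|\nabla G_t|\le Ct^{-1/2}G_{2t}$,
and $\langle y\rangle^{-\nu}G_t(x-y)\le C\jx^{-\nu}G_{2t}(x-y)$ for $t\le1$ and
$0\le\nu\le\gamma\beta$. For such $t$ and $\nu$, the bound $|g|\le\jx^{-\nu}$ therefore
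implies
\begin{equation}\label{eq:Psi}
|\Psi[g]|\le Ct^{1-\gamma/2}\jx^{-\gamma-\nu},\qquad
|\nabla\Psi[g]|\le C\sqrt t\,|x|^{-\gamma}.
\end{equation}
Moreover $\|\Psi[g](t)\|_\infty\le Ct^{1-\gamma/2}\|g\|_\infty$ for all $t$. Since $q<1$,
solutions on $[0,T]$ are bounded in terms of $T$ and $\|u_0\|_\infty$ only. Since
$\Psi[g](t)$ differs from $S(h)\Psi[g](t-h)$ by $O(h^{1-\gamma/2}\|g\|_\infty)$, their Duhamel
terms are equicontinuous.

The same estimates hold if $F$ is replaced by the Lipschitz functions
\[
F_n(s):=\operatorname{sgn}(s)\min\{|s|^q,n|s|\},
\]
which converge uniformly to $F$. The problem with $F_n$ has a unique global solution, which
depends continuously on the datum. By the Arzel\`a--Ascoli theorem we obtain the following
\emph{compactness property}. Any sequence of solutions of \eqref{eq:main}, or of the problems
with $F_n$ as $n\to\infty$, whose data converge uniformly has a subsequence which converges
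locally uniformly to a solution of \eqref{eq:main}. In particular, global solutions exist.

\begin{lemma}\label{lem:extremal}
Let $u,v$ be solutions on $[0,T]$ with $v_0\ge u_0+\delta\psi$ for some $\delta>0$. Then
$v\ge u$. Consequently, any global solutions with data $u_0\pm\delta\psi$ converge, as
$\delta\downarrow0$, to global solutions $\overline u$ and $\underline u$ with datum $u_0$,
and every solution with datum $u_0$ lies between these two.
\end{lemma}

\begin{proof}
Suppose that $v\ge u$ on $[0,t_1]$, where $t_1\ge0$. Since $F$ is increasing and
$S(t)\psi\ge c_T\psi$ for $t\le T$, \eqref{eq:Psi} gives
\[
v(t)-u(t)\ge\big(c_T\delta-C(t-t_1)^{1-\gamma/2}\big)\psi
\qquad\text{for }t_1\le t\le\min\{t_1+1,T\}.
\]
So the inequality extends over a further interval of fixed length, and hence to $[0,T]$. The
rest follows from monotonicity in $\delta$ and the compactness property.
\end{proof}

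\begin{lemma}\label{lem:infty}
Suppose that $|u_0|\le K$, and that $u_0\ge K^{-1}\jx^{-\gamma\beta}$ for $|x|\ge K$. There
are $c,R,\tau>0$, depending only on $K$, such that every solution satisfies
$u\ge c\jx^{-\gamma\beta}$ for $|x|\ge R$ and $t\le\tau$.
\end{lemma}

\begin{proof}
Let $t\le1$. The negative part of $u$ satisfies $u_-\le S(t)(u_0)_-+\Psi[u_-^q]$, and
$(u_0)_-$ has compact support. By \eqref{eq:Psi}, a bound $u_-\le M\jx^{-\nu}$ with
$\nu\le\gamma\beta$ improves to $u_-\le C(1+M^q)\jx^{-\gamma-q\nu}$. If we iterate from
$\nu=0$, the constants stay bounded and the exponents tend to $\gamma\beta$. Thus
$u_-\le C\jx^{-\gamma\beta}$, and $u\ge S(t)u_0-Ct^{1-\gamma/2}\jx^{-\gamma\beta}$. Finally,
$S(t)u_0\ge2c\jx^{-\gamma\beta}$ for $|x|\ge R$ if $c$ is small and $R$ is large.
\end{proof}

\subsection{A uniqueness criterion}

\begin{lemma}\label{lem:crit}
Let $u$ be a solution on $[0,T]$, $T\le1$. Suppose that, for some $\kappa<1$,
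\begin{equation}\label{eq:kato}
\big\|S(\sigma)\big(|\cdot|^{-\gamma}|u(t)|^{q-1}\big)\big\|_\infty\le C\sigma^{-\kappa}
\qquad\text{for }0<\sigma\le1,\ 0\le t\le T.
\end{equation}
Then $u$ is the only solution on $[0,T]$ with its initial datum.
\end{lemma}

\begin{proof}
Let $\tilde u$ be another one, and set $d(t):=\|\tilde u(t)-u(t)\|_\infty$. By
\eqref{eq:chord}, $d(t)\le2C\int_0^t(t-s)^{-\kappa}d(s)\,ds$. Hence $d\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
(i) Since $F$ is odd, we may assume that $u_0$ is positive at infinity. Let $u$ be a
solution. By \eqref{eq:Psi}, $u(t)\to u_0$ as $t\to0$ locally uniformly, and in $C^1$ near
the compact set $\{u_0=0\}$. Cover this set by finitely many small open cubes, which stay away
from the origin if $\gamma>0$. For small $t$, some derivative satisfies $|\partial_iu|\ge c$
in each cube, and $|u|\ge c\jx^{-\gamma\beta}$ outside the cubes by Lemma~\ref{lem:infty}.

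Outside the cubes we get $|x|^{-\gamma}|u|^{q-1}\le C(1+|x|^{-\gamma})$, which contributes
$C\sigma^{-\gamma/2}$ to \eqref{eq:kato}. On each segment of a cube parallel to the $x_i$
axis we have $|u|\ge c|x_i-x_i^0|$ for some $x_i^0$. Integrating first in $x_i$, we see that
the cube contributes $C\sigma^{-(1-q)/2}$. Lemma~\ref{lem:crit} applies.

(ii) Let $\underline u_c,\overline u_c$ be the extremal solutions with datum $u_0+c\psi$. By
Lemma~\ref{lem:extremal}, $\overline u_c\le\underline u_{c'}$ for $c<c'$. For each rational
point $(x,t)$, the intervals $(\underline u_c(x,t),\overline u_c(x,t))$ are therefore
pairwise disjoint, and only countably many are nonempty. By continuity,
$\underline u_c\equiv\overline u_c$ outside a countable set of values of $c$.
\end{proof}

\subsection{Two lemmas in the plane}

\begin{lemma}\label{lem:morse}
Let $\mathcal K$ be a compact subset of $C^2(\overline B_R)$ whose elements have no
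degenerate zeros. Then $\sup_{g\in\mathcal K}\int_{B_{R'}}|g|^{-\nu}<\infty$ for $R'<R$ and
$0<\nu<1$.
\end{lemma}

\begin{proof}
It suffices to bound the integral near a given point $y_0$, for $g$ close to a given $g_0$.
This is clear if $g_0(y_0)\ne0$. If $\nabla g_0(y_0)\ne0$, we integrate along lines on which
the derivative of $g$ is bounded away from zero. In the remaining case $D^2g_0(y_0)$ is
invertible, so $g$ has a critical point $y_g$ near $y_0$, and $|\nabla g|\ge c|y-y_g|$ in a
fixed disc. On $\{1\le|y|\le2\}$, the function $s^{-2}g(y_g+sy)$ has its gradient bounded
below and its Hessian bounded above. By the previous case, the annulus
$\{s\le|y-y_g|\le2s\}$ contributes at most $Cs^{2-2\nu}$. We sum over dyadic values of $s$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $-1\le t_0<0$, and let $Z$ be continuous on $\R^2\times[t_0,0)$ and satisfy
\[
|\partial_tZ-\Delta Z|\le K(|Z|+1+|y|^\alpha).
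\]
Assume that, for each $t_1<0$, $Ze^{-b|y|^2}\in L^2(\R^2\times(t_0,t_1))$ for some $b>0$. Then
\begin{equation}\label{eq:point}
|Z(t)|\le C_K\big(S(t-t_0)|Z(t_0)|+1+|y|^\alpha\big).
\end{equation}
If $t_0=-1$ and $\|Z(-1)\|\le K$, then $Z$ and $\nabla Z$ have H\"older norms on
$B_R\times[-\frac12,0)$ bounded in terms of $K$ and $R$.
\end{lemma}

\begin{proof}
By Kato's inequality, $e^{-K(t-t_0)}|Z|$ is a subsolution of the heat equation with source
$K(1+|y|^\alpha)$. The maximum principle in Tychonoff's class gives \eqref{eq:point}. For
$\frac14\le\sigma\le1$ and $|y|\le2R$, the Cauchy--Schwarz inequality gives
\[
\big(S(\sigma)|g|\big)(y)\le\|g\|\Big(\int G_\sigma(y-y')^2e^{|y'|^2/4}\,dy'\Big)^{1/2}
\le C_R\|g\| .
\]
So $Z$ is bounded on $B_{2R}\times[-\frac34,0)$, and interior $L^p$ estimates conclude the
proof.
\end{proof}

\section{A branching criterion}\label{sec:branch}

The function $r^\alpha\phi(\theta)$ solves $\Delta\Phi+F(\Phi)=0$ if and only if
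\begin{equation}\label{eq:ode}
\phi''+\alpha^2\phi+F(\phi)=0 .
\end{equation}
By conservation of energy, a nonzero solution of \eqref{eq:ode} is periodic, is determined up
to translation by its maximum $A$, and is strictly monotone between consecutive extrema. Its
quarter period is
\[
\int_0^1\Big(\alpha^2(1-s^2)+\tfrac2{q+1}A^{q-1}(1-s^{q+1})\Big)^{-1/2}ds ,
\]
which increases strictly from $0$ to $\pi/(2\alpha)$ as $A$ runs over $(0,\infty)$. Since
$k>\alpha$, there is \emph{exactly one nonzero solution $\phi$ which is even,
$2\pi/k$-periodic and nonincreasing on $[0,\pi/k]$}. Its zeros are simple. From now on
$\Phi:=r^\alpha\phi(\theta)$ and $A:=\phi(0)$. We have $J\Phi=\Phi$, where
\[
(Jg)(r,\theta):=-g(r,\pi/k-\theta).
\]

For invariant functions, the equation in \eqref{eq:main} reads
\begin{equation}\label{eq:reduced}
\partial_tu=\Delta_\xi u+\frac{N-2}{1+\xi_1}\,\partial_{\xi_1}u+b(\xi)F(u),\qquad
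b(\xi):=\big((1+\xi_1)^2+\xi_2^2\big)^{-\gamma/2},
\end{equation}
and $b(0)=1$. The next result shows that $\Phi$ generates non-uniqueness in a way that is
stable under perturbations of the same order of vanishing. The source of the instability is
that the linearized potential $q|\Phi|^{q-1}$ is at least $c\,r^{-2}$, which in the plane is
supercritical for every $c>0$; compare \cite{BG}.

\begin{proposition}\label{prop:branch}
There is $\eps_0=\eps_0(q,k)>0$ with the following property. If $v_0\in C_b(\R^N)$ and
\[
\limsup_{\xi(x)\to0}\ \frac{|v_0(x)-\Phi(\xi(x))|}{|\xi(x)|^\alpha}\le\eps_0 ,
\]
then the extremal solutions with datum $v_0$ satisfy $\underline v\le-ct^\beta$ and
$\overline v\ge ct^\beta$ on $\Sigma\times[0,\tau]$, for some $c,\tau>0$.
\end{proposition}

\begin{proof}
Let $\cM:=\Delta+\frac12y\cdot\nabla-\beta$. We first construct a locally Lipschitz function
$w$ on $\R^2$, positive at the origin and negative at infinity, such that
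\begin{equation}\label{eq:w}
\cM w+F(\Phi+w)-F(\Phi)\ge c\,(1+r)^{\alpha-2}
\end{equation}
in the sense of distributions.

\emph{The outer region.}
Since $|\phi|^{q-1}$ is integrable on the circle, there is a positive principal
eigenfunction $h\in C^1(S^1)$, with $h''+2|\phi|^{q-1}h=\mu h$ and $\mu>0$. For radial $g$ we
have
\[
(\cM+2|\Phi|^{q-1})(gh)=h\,\cM_\mu g,\qquad
\cM_\mu g:=g''+\Big(\frac1r+\frac r2\Big)g'+\Big(\frac\mu{r^2}-\beta\Big)g .
\]
A computation gives
\[
\cM_\mu(r^\alpha+r^{\alpha-1})=-\tfrac12r^{\alpha-1}+O(r^{\alpha-2}),\qquad
\cM_\mu e^{-r^2}=(3r^2-4-\beta+\mu r^{-2})e^{-r^2}.
\]
Hence, for a large fixed $R$, the function
$g:=r^\alpha+r^{\alpha-1}-(R^\alpha+R^{\alpha-1})e^{R^2-r^2}$ vanishes at $R$, is positive for
$r>R$, and satisfies $\cM_\mu g\le-\frac14r^{\alpha-1}$ there. Put $w:=-\eps gh$ for $r\ge R$,
with $\eps>0$ to be chosen. By \eqref{eq:chord}, $F(\Phi+w)-F(\Phi)\ge2|\Phi|^{q-1}w$, so
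\eqref{eq:w} holds for $r>R$.

\emph{The inner region.}
Let $V_0:=q(Ar^\alpha+\eta)^{q-1}$. As $\eta\downarrow0$, $V_0$ increases to
$qA^{q-1}r^{-2}$, which is not integrable near the origin. The operator $\cM+V_0$ is
symmetric for the weight $e^{r^2/4}$. Testing its quadratic form on a fixed function which
does not vanish at the origin, we see that its largest Dirichlet eigenvalue $\mu_0$ in $B_R$
is positive for small $\eta$. Fix such an $\eta$. Let $\zeta$ be a positive eigenfunction, so
that $\partial_r\zeta<0$ on $\partial B_R$, and put $w:=\zeta+\zeta^2$ in $B_R$. If $\zeta$
is normalized to be small, then $0\le w\le\eta$ and
\[
(\cM+V_0)w=\mu_0\zeta+2|\nabla\zeta|^2+(2\mu_0+\beta-V_0)\zeta^2
\ge\tfrac12\mu_0\zeta+2|\nabla\zeta|^2\ge c>0 .
\]
By \eqref{eq:chord}, $F(\Phi+w)-F(\Phi)\ge V_0w$, so \eqref{eq:w} holds in $B_R$.

Both pieces vanish on $\partial B_R$. Fix $\eps$ so small that the outer radial derivative
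$-\eps g'(R)h$ exceeds the inner one. The singular part of $\Delta w$ is then nonnegative,
and \eqref{eq:w} holds in $\R^2$. We set $\eps_0:=\frac\eps2\min h$.

\emph{Comparison.}
Let $z(\xi,t):=\Phi(\xi)+t^\beta w(\xi/\sqrt t)$ and $d:=|\xi|+\sqrt t$. The function $z$ is
continuous up to $t=0$, and
\[
z(\xi,0)\le\Phi(\xi)-2\eps_0|\xi|^\alpha,\qquad z(0,t)=w(0)t^\beta,\qquad
|z|+d\,|\nabla z|\le Cd^\alpha .
\]
By \eqref{eq:w}, $\partial_tz-\Delta z-F(z)\le-c\,d^{\alpha-2}$. The drift term in
\eqref{eq:reduced} and the term $(b-1)F(z)$ are $O(d^{\alpha-1})$. So $z$ is a subsolution of
the equation in \eqref{eq:main} in $Q:=\{|\xi(x)|<r_1\}\times(0,\tau)$ if $r_1$ and $\tau$
are small. Reducing $r_1$, we have $v_0\ge z(\cdot,0)$ for $|\xi|\le r_1$, with strict
inequality for $|\xi|=r_1$. Reducing $\tau$, we have $\overline v>z$ on the lateral boundary
of $Q$.

Let $v^\delta\ge\overline v$ be a solution with datum $v_0+\delta\psi$. On the parabolic
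boundary of $Q$, the difference $v^\delta-z$ has a positive minimum. As long as
$v^\delta\ge z$, this difference is a supersolution of the heat equation, so it stays above
that minimum. Hence $v^\delta>z$ in $Q$. Letting $\delta\downarrow0$ gives
$\overline v\ge z$, and so $\overline v\ge w(0)t^\beta$ on $\Sigma$. Since $J\Phi=\Phi$, the
same argument with the supersolution $Jz$ gives $\underline v\le-w(0)t^\beta$ on $\Sigma$.
\end{proof}

\section{Backward self-similar solutions}\label{sec:profile}

The solutions of \eqref{eq:profile} in $H^1_\rho$ are the critical points of
\[
E(g):=\int_{\R^2}\Big(\frac12|\nabla g|^2-\frac\beta2g^2-\frac{|g|^{q+1}}{q+1}\Big)\rho\,dy .
\]
They are of class $C^2$ by elliptic regularity. One of them is $\Phi$, and
\[
c_*:=E(\Phi)=\Big(\frac12-\frac1{q+1}\Big)\int|\Phi|^{q+1}\rho<0 .
\]
The functional $\frac12\|g\|_1^2-E(g)$ is convex and weakly continuous. Its gradient is the
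continuous compact map
\[
\cA g:=(1-\cL)^{-1}\big((1+\beta)g+F(g)\big).
\]
Critical points of $E$ are fixed points of $\cA$, and convexity gives
\begin{equation}\label{eq:descent}
E\big(g+\vartheta(\cA g-g)\big)\le E(g)-\tfrac12\vartheta\,\|\cA g-g\|_1^2
\qquad\text{for }0\le\vartheta\le1 .
\end{equation}
Let $\cC$ be the closed convex cone of those $g\in H^1_\rho$ which are even and
$2\pi/k$-periodic in $\theta$, and nonincreasing for $\theta\in[0,\pi/k]$. In other words,
$g(r,\cdot)$ is a nondecreasing function of $\cos k\theta$. The isometry $J$ preserves $\cC$
and $E$, and commutes with $\cA$.

\begin{lemma}\label{lem:geom}
~\begin{enumerate}[label=\rm(\roman*)]
\item $\cA(\cC)\subset\cC$.
\item If $g\in\cC$ and $Jg=g$, then $E(g)\ge c_*$.
\item For every $m$ there is an $m$-dimensional space $Y$ of smooth radial functions with
compact support such that $E(\Phi+\zeta)<c_*$ for all small $\zeta\in Y\setminus\{0\}$.
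\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g\in\cC$. Then $\cA g$ is even and $2\pi/k$-periodic in $\theta$. Fix
$\theta_0\in(0,\pi/k)$. In the sector $\theta_0-\pi/k<\theta<\theta_0$ we have
\[
\cos k\theta-\cos k(2\theta_0-\theta)=2\sin k\theta_0\,\sin k(\theta_0-\theta)>0 .
\]
Hence $D:=\cA g(r,\theta)-\cA g(r,2\theta_0-\theta)$ satisfies $(1-\cL)D\ge0$ there, and it
vanishes on both boundary rays. Testing with $D_-$ gives $D\ge0$. As $\theta_0$ is arbitrary,
$\cA g\in\cC$.

(ii) Such a $g$ vanishes on the nodal rays of $\Phi$. In each nodal sector, $|\Phi|$ is a
positive solution of $-\cL v-\beta v=|\Phi|^{q-1}v$. Picone's inequality gives
$\int(|\nabla g|^2-\beta g^2)\rho\ge\int|\Phi|^{q-1}g^2\rho$. It remains to note that
$s\mapsto\frac12|\Phi|^{q-1}s^2-\frac1{q+1}|s|^{q+1}$ is smallest at $|s|=|\Phi|$.

(iii) If $|\zeta|\le Ar^\alpha$, then \eqref{eq:chord} and $E'(\Phi)=0$ give
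\[
E(\Phi+\zeta)-c_*\le\frac12\int\big(|\nabla\zeta|^2-q(2A)^{q-1}r^{-2}\zeta^2\big)\rho .
\]
Take $0\not\equiv\zeta_0\in C_c^\infty(0,1)$ and $\zeta_j:=\zeta_0(j+L^{-1}\log r)$ for
$1\le j\le m$. These functions have disjoint supports in $B_1\setminus\{0\}$. Moreover
$\int|\nabla\zeta_j|^2=c_1/L$ and $\int r^{-2}\zeta_j^2=c_2L$, with $c_1,c_2>0$ independent
of $L$. For large $L$, their span has the required property.
\end{proof}

\begin{proposition}\label{prop:clark}
For every $\delta>0$, the set
$\cB:=\{g\in\cC:\ \|g-\Phi\|_1\le\delta,\ E(g)\le c_*\}$
contains a critical point of $E$ other than $\Phi$.
\end{proposition}

\begin{proof}
Suppose not. Since $\cA$ is compact, $\|\cA g-g\|_1$ is bounded away from zero on every
closed subset of $\cB\setminus\{\Phi\}$. Let $d_0>0$ be a lower bound on
$\{g\in\cB:\|g-\Phi\|_1\ge\delta/4\}$, and put $\eta:=d_0\delta/16$.

\emph{An odd obstruction.}
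The set $\cB_\eta:=\{g\in\cB:E(g)\le c_*-\eta\}$ is weakly compact. By
Lemma~\ref{lem:geom}(ii), $g-Jg\ne0$ on it. A finite covering by weak neighborhoods yields a
bounded linear map $\Pi:H^1_\rho\to\R^M$ such that $\Pi(g-Jg)\ne0$ for all $g\in\cB_\eta$.

\emph{A descent map.}
Choose $\vartheta_0\in(0,1]$ with $\vartheta_0\|\cA g-g\|_1\le\delta/4$ on $\cB$, and define
\[
\cT g:=g+\vartheta(g)(\cA g-g),\qquad
\vartheta(g):=\vartheta_0\min\big\{1,\ \eta^{-1}(E(g)-c_*+2\eta)_+\big\}.
\]
The map $\cT$ is continuous, commutes with $J$ and preserves $\cC$. By \eqref{eq:descent},
\[
E(\cT g)\le E(g)-\tfrac12\|\cA g-g\|_1\,\|\cT g-g\|_1 .
\]
We claim that the orbit $g_n:=\cT^ng_0$ of any $g_0\in\cB$ with $\|g_0-\Phi\|_1\le\delta/4$
stays in $\cB$. Otherwise, let $g_{n+1}$ be its first point outside $\cB$. Steps have length
at most $\delta/4$, so $\|g_n-\Phi\|_1>3\delta/4$. For the same reason, there is $i<n$ such
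that $\|g_i-\Phi\|_1\le\delta/2$ and $g_i,\dots,g_n$ are at distance more than $\delta/4$
from $\Phi$. The steps from $g_i$ to $g_n$ have total length at least $\delta/4$. Hence
$E(g_n)\le c_*-d_0\delta/8=c_*-2\eta$, and so $g_{n+1}=g_n$, which is absurd.

\emph{Conclusion.}
Take $Y$ from Lemma~\ref{lem:geom}(iii) with $m=M+1$, and let $\mathbb S$ be a small sphere
about the origin in $Y$. Then $\Phi+\mathbb S\subset\cB$, and $E\le c_*-\eta'$ on this set for
some $\eta'>0$. Along the orbits issued from it, $\|\cA g-g\|_1$ has a uniform positive lower
bound. By \eqref{eq:descent}, each step lowers the energy by a fixed amount as long as
$E>c_*-\eta$. So $\cT^n(\Phi+\mathbb S)\subset\cB_\eta$ for some $n$. Since
$J(\Phi+\zeta)=\Phi-\zeta$ for radial $\zeta$, the map
\[
\mathbb S\ni\zeta\longmapsto\Pi(1-J)\cT^n(\Phi+\zeta)\in\R^M\setminus\{0\}
\]
is continuous and odd. This contradicts the Borsuk--Ulam theorem.
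\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
By Proposition~\ref{prop:clark}, there are solutions $f_n\in\cC\setminus\{\Phi\}$ of
\eqref{eq:profile} with $E(f_n)\le c_*$ and $f_n\to\Phi$ in $H^1_\rho$.

\emph{Behavior at infinity.}
Define $U_n$ from $f_n$ by \eqref{eq:U}. Lemma~\ref{lem:smooth} applies to $U_n$ with
$t_0=-1$, uniformly in $n$. Hence $U_n$ extends to $t=0$, and $U_n\to\Phi$ and
$\nabla U_n\to\nabla\Phi$ uniformly on $\overline B_2\times[-\frac12,0]$. Schauder estimates
give the regularity stated in (iii), and self-similarity shows that $U_n(\cdot,0)$ is
homogeneous of degree $\alpha$. For $r\ge2$, $r^{-\alpha}f_n(r,\theta)$ is the value of
$U_n(\cdot,-r^{-2})$ at the point of the unit circle with angle $\theta$. Therefore
\begin{equation}\label{eq:far}
\sup_{r\ge2}\ \|r^{-\alpha}f_n(r,\cdot)-\phi\|_{C^1(S^1)}\longrightarrow0 ,
\end{equation}
and $|D^jf_n|\le C(1+|y|)^{\alpha-j}$ for $j\le2$. We take $f:=f_n$ with $n$ large. As the
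zeros of $\phi$ are simple, (iii) holds, $f$ has no critical zero for $r\ge2$, and
\begin{equation}\label{eq:farLp}
\int_0^{2\pi}|f(r,\theta)|^{(q-1)p}\,d\theta\le Cr^{-2p}\qquad\text{for }r\ge2,\ 1<p<\beta .
\end{equation}

\emph{The origin is not a zero.}
Suppose that $f(0)=0$. Put $\Lambda:=y\cdot\nabla-\alpha$ and
$f_\lambda(y):=\lambda^{-\alpha}f(\lambda y)$, so that
\begin{equation}\label{eq:flambda}
\Delta f_\lambda+F(f_\lambda)=\tfrac12\lambda^2\Lambda f_\lambda,\qquad
\lambda\,\partial_\lambda f_\lambda=\Lambda f_\lambda .
\end{equation}
We first show that $|f|\le C|y|^\alpha$. If not, there are $\lambda_j\to0$ such that
\[
m_j:=\sup_{B_1}|f_{\lambda_j}|=\sup_{\lambda\ge\lambda_j}\sup_{B_1}|f_\lambda|\longrightarrow\infty .
\]
The functions $f_{\lambda_j}/m_j$ are bounded by $\max\{1,|y|^\alpha\}$. By
\eqref{eq:flambda}, a subsequence converges locally uniformly to a harmonic function which is
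not identically zero. This function is a polynomial of degree at most $\alpha<k$, and it is
invariant under the rotation by $2\pi/k$. So it is constant. Since it vanishes at the origin,
we have a contradiction.

Elliptic estimates now give $|\nabla f|\le C|y|^{\alpha-1}$ and show that
$\{f_\lambda\}_{0<\lambda\le1}$ is precompact in $C^1_{\rm loc}$, hence in $H^1_\rho$. From
\eqref{eq:flambda} and $\cL+\beta=\Delta-\frac12\Lambda$ we obtain
\begin{equation}\label{eq:mono}
\lambda\frac{d}{d\lambda}E(f_\lambda)=\frac{1-\lambda^2}2\,\|\Lambda f_\lambda\|^2 .
\end{equation}
So $E(f_\lambda)$ is nondecreasing and bounded on $(0,1]$, and $\Lambda f_\lambda\to0$ along
some sequence $\lambda\to0$. A limit $f_0$ along this sequence lies in $\cC$, is homogeneous
of degree $\alpha$ and solves $\Delta f_0+F(f_0)=0$. By the uniqueness of $\phi$, either
$f_0=0$ or $f_0=\Phi$. Since $E(f_0)\le E(f)\le c_*<0$, we have $f_0=\Phi$, and $E(f_\lambda)$
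is constant on $(0,1]$. Then \eqref{eq:mono} gives $\Lambda f=0$, so $f=f_0=\Phi$. This is a
contradiction, and therefore $f(0)\ne0$.

\emph{The other zeros.}
In the sector $0<\theta<\pi/k$, the $C^1$ function $\zeta:=-\partial_\theta f$ is
nonnegative. It vanishes on the boundary rays, and it is not identically zero by
\eqref{eq:far}. Moreover $-\cL\zeta=\beta\zeta-\partial_\theta F(f)\ge0$ in the sense of
distributions. By the strong maximum principle and Hopf's lemma, $\partial_\theta f\ne0$
inside the sector, and $\partial_\theta^2f\ne0$ on its boundary rays for $r>0$. Thus
$D^2f\ne0$ at every critical zero. At such a point \eqref{eq:profile} gives $\Delta f=0$, so
the Hessian is invertible. Critical zeros are therefore isolated, and they lie in $B_2$. This
proves (i). Finally, (ii) follows from Lemma~\ref{lem:morse} and \eqref{eq:farLp}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

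Fix $f$ as in Theorem~\ref{thm:profile}, with $\eps$ equal to the constant $\eps_0$ of
Proposition~\ref{prop:branch}, and fix $p\in(1,\beta)$. We build a finite-dimensional family
of smooth regular data and show that one of them has a solution which follows $U$. The
construction involves a small number $\delta>0$ and a scale $\lambda\le\lambda_0(\delta)$,
and we put $T:=\lambda^2$. Unless otherwise stated, constants do not depend on $\delta$ and
$\lambda$.

\subsection{The linearized operator}
The map $w\mapsto w\sqrt\rho$ is bounded from $H^1_\rho$ to $H^1(\R^2)$. By the H\"older and
Sobolev inequalities,
\begin{equation}\label{eq:form}
\int|Ww_1w_2|\,\rho\le C\|W\|_{L^p}\|w_1\|_1\|w_2\|_1 .
\end{equation}
The potential $V:=|f|^{q-1}\in L^p(\R^2)$ is the sum of a bounded function and of a function
with arbitrarily small $L^p$ norm. Hence $\cH:=-\cL-\beta-qV$ is self-adjoint in $L^2_\rho$
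and bounded below, with form domain $H^1_\rho$ and compact resolvent. Let $P$ be its spectral
projection on $(-\infty,0]$, and let $e_1,\dots,e_M$ be an orthonormal basis of the range of
$P$. There is $\kappa\in(0,\frac12)$ such that
\begin{equation}\label{eq:gap}
\langle\cH w,w\rangle\ge4\kappa\|w\|_1^2\qquad\text{if }w\in H^1_\rho\text{ and }Pw=0 .
\end{equation}
Write $F(f+w)-F(f)=(qV+W_w)w$, with $W_w:=0$ where $w=0$. By \eqref{eq:chord},
$|W_w|\le2V$. Since $f\ne0$ almost everywhere, dominated convergence along subsequences gives
\begin{equation}\label{eq:Wsmall}
\|W_w\|_{L^p}\to0\qquad\text{as }\|w\|\to0 .
\end{equation}
This estimate takes the place of the smoothness of $F$.

Since $f$ has finitely many critical zeros, we can choose $\tilde e_j\in C_c^\infty(\R^2)$,
vanishing near these points, such that $\|\sum a_j(\tilde e_j-e_j)\|\le|a|/10$ for all
$a\in\R^M$.

\subsection{The initial data}
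Choose an invariant function $\Gamma\in C^{2,q}(\R^N)$ which equals $U_0(\xi)$ for
$|\xi|\le\frac14$, equals $\jx^{-\gamma\beta}$ for $|\xi|\ge\frac13$, and has no critical zero
outside $\Sigma$. To obtain the last property, start from any $\Gamma_0$ with the first two
and add $c\zeta$. Here $\zeta(\xi)\ge0$ is smooth and positive exactly for
$\frac14<|\xi|<\frac13$, and $c$ is a regular value of $-\Gamma_0/\zeta$. Such a value exists
by Sard's theorem for $C^2$ functions of two variables.

Let $\chi\in C_c^\infty(B_{1/4})$ be equal to $1$ on $B_{1/8}$, and let $\nu:=q/2$, so that
$\nu<\alpha-2$. By mollification and Sard's theorem again, there is a smooth invariant
function $\Gamma_\lambda$ without critical zeros, equal to $\Gamma$ for $|\xi|\ge\frac12$,
such that
\[
\big\|\Gamma_\lambda-\Gamma-\chi\,\big(U(\cdot,-\lambda^2)-U_0\big)\big\|_{C^{2,\nu}}
\le\lambda^{\alpha+1}.
\]
Our data are
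\begin{equation}\label{eq:data}
u_0^a:=\Gamma_\lambda+\lambda^\alpha\sum_{j=1}^Ma_j\,\tilde e_j(\xi/\lambda),\qquad
a\in\R^M,\ |a|\le2\delta .
\end{equation}
They converge to $\Gamma$ in $C^2(\R^N)$ as $\lambda\to0$, uniformly in $a$.

\emph{All these data are regular if $\delta$ and $\lambda$ are small.} Indeed, on the union
$K$ of the supports of the $\tilde e_j$ we have $|f|+|\nabla f|\ge c$, and
$\lambda^{-\alpha}u_0^a(\lambda\,\cdot)$ is within $C(\delta+\lambda)$ of $f$ in $C^1$.
Outside $\lambda K$ we have $u_0^a=\Gamma_\lambda$.

\subsection{Localization and similarity variables}
Let $u$ be an invariant solution on $[0,T]$ with datum $u_0^a$. By \eqref{eq:Psi}, $u$ and
$\nabla u$ are uniformly bounded for $|\xi|\le\frac14$. Put $m(\xi):=(1+\xi_1)^{(N-2)/2}$ and
$Z:=\chi mu$, extended by zero to $\R^2$. The factor $m$ removes the drift from
\eqref{eq:reduced}:
\begin{equation}\label{eq:Zloc}
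\partial_tZ-\Delta Z=b\,m^{1-q}F(Z)-\frac{\Delta m}{m}\,Z\qquad\text{for }|\xi|<\tfrac18 .
\end{equation}
Hence, in the whole plane,
\[
|\partial_tZ-\Delta Z-F(Z)|\le C\big(|\xi||Z|^q+|Z|+\mathbf 1_{\{|\xi|\ge1/8\}}\big).
\]
For $0<\ell\le1$, let $Z_\ell(y,t):=\ell^{-\alpha}Z(\ell y,T+\ell^2t)$, where
$-\lambda^2/\ell^2\le t\le0$. Using $\mathbf 1_{\{|\xi|\ge1/8\}}\le C|\xi|^{\alpha-1}$ and
$|y||Z_\ell|^q\le|Z_\ell|+|y|^\beta$, we get
\begin{equation}\label{eq:Zl}
|\partial_tZ_\ell-\Delta Z_\ell-F(Z_\ell)|\le C\ell\,\big(|Z_\ell|+1+|y|^\alpha\big).
\end{equation}
For $s\ge0$, define $w(\cdot,s):=Z_\ell(\cdot,-1)-f$ with $\ell=\lambda e^{-s/2}$. Then
\begin{equation}\label{eq:weq}
\partial_sw+\cH w=W_ww+\mathcal R,\qquad
\|\mathcal R(s)\|\le C\lambda e^{-s/2}(1+\|w(s)\|).
\end{equation}
Since $|Z(\xi,0)|\le C(|\xi|+\lambda)^\alpha$, dominated convergence shows that
$w(0)\to\sum a_j\tilde e_j$ in $L^2_\rho$ as $\lambda\to0$, uniformly in $a$. So, for
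$\lambda\le\lambda_0(\delta)$,
\begin{equation}\label{eq:w0}
\Big\|w(0)-\sum a_je_j\Big\|\le\frac{3\delta}{10}.
\end{equation}

\subsection{Choice of the parameter}

\begin{proposition}\label{prop:trap}
If $\delta$ is small and $\lambda\le\lambda_0(\delta)$, there exist $a$ with $|a|\le2\delta$
and an invariant solution $u$ on $[0,T]$ with datum $u_0^a$ such that
\begin{equation}\label{eq:trap}
\|w(s)\|\le2\delta e^{-\kappa s}\qquad\text{for all }s\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $s_1>0$. We solve the problem with $F_n$ in place of $F$. Its solution is invariant and
depends continuously on $a$. The replacement adds at most
$C\ell^{2-\alpha}\|F_n-F\|_\infty$ to the right-hand side of \eqref{eq:Zl}. So
\eqref{eq:weq} remains true on $[0,s_1]$, with a constant independent of $s_1$, if
$n\ge n(s_1,\lambda)$.

Let $\tilde w:=e^{\kappa s}w$, $w_-:=P\tilde w$ and $w_+:=\tilde w-w_-$. The range of $P$ has
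finite dimension, so $\|w_-\|_1\le C\|w_-\|$. Suppose that $\|\tilde w(s)\|\le2\delta$. By
\eqref{eq:form}, \eqref{eq:Wsmall} and \eqref{eq:weq}, for small $\delta$ and
$\lambda\le\lambda_0(\delta)$,
\[
\big|\langle W_w\tilde w+e^{\kappa s}\mathcal R,\,w_\pm\rangle\big|
\le\mathcal E:=\frac\kappa{10}\big(\|w_-\|^2+\|w_+\|_1^2+\delta^2\big).
\]
Using \eqref{eq:gap}, we obtain, for almost every such $s$,
\[
\frac12\frac d{ds}\|w_-\|^2\ge\kappa\|w_-\|^2-\mathcal E,\qquad
\frac12\frac d{ds}\|w_+\|^2\le-3\kappa\|w_+\|_1^2+\mathcal E .
\]
With $D:=\|w_-\|^2-\|w_+\|^2$, it follows that
\begin{equation}\label{eq:odes}
\frac d{ds}\|w_+\|^2\le\kappa\big(\delta^2-4\|w_+\|^2\big),\qquad
\frac{dD}{ds}\ge\kappa\big(\|\tilde w\|^2-\tfrac12\delta^2\big).
\end{equation}
By \eqref{eq:w0}, $\|w_+(0)\|\le3\delta/10$. The first inequality in \eqref{eq:odes} and a
continuity argument show that, as long as $D\le\delta^2$, we have $\|w_+\|\le\delta/2$ and
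$\|\tilde w\|^2=D+2\|w_+\|^2\le\frac32\delta^2$.

Suppose that, for every $a$, the time $s_*(a):=\inf\{s\ge0:D(s)\ge\delta^2\}$ is less than
$s_1$. If $D(s_*)=\delta^2$, then $\|\tilde w(s_*)\|\ge\delta$, and $D$ is strictly increasing
just after $s_*$ by \eqref{eq:odes}. Otherwise $s_*=0$ and $D(0)>\delta^2$. In both cases
$s_*$ is continuous at $a$. Identify the range of $P$ with $\R^M$ through the basis $(e_j)$.
Then $a\mapsto w_-(s_*(a))$ is a continuous map from the ball $|a|\le2\delta$ into
$\R^M\setminus\{0\}$. On the boundary sphere, \eqref{eq:w0} gives $D(0)>\delta^2$. So
$s_*=0$ there, and the map is within $3\delta/10$ of the identity. This contradicts Brouwer's
theorem.

Hence \eqref{eq:trap} holds on $[0,s_1]$ for some $a$. We let $s_1\to\infty$ and
$n\to\infty$, and pass to a subsequence by the compactness property.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
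Let $u_0:=u_0^a$ and $u$ be given by Proposition~\ref{prop:trap}. By \eqref{eq:trap}, for
$R>0$ and $-\lambda^2/\ell^2\le t<0$,
\begin{equation}\label{eq:ident}
\|Z_\ell(t)-U(t)\|_{L^2(B_R)}\le C(R,t)\,\delta\,\big(\ell\sqrt{-t}/\lambda\big)^{2\kappa}.
\end{equation}

\emph{Proof of (ii) and (iii).}
By \eqref{eq:Zl} and \eqref{eq:trap}, Lemma~\ref{lem:smooth} applies to $Z_\ell$ with
$t_0=-1$, uniformly for $\ell\le\lambda$. Together with \eqref{eq:ident}, it shows that
$Z_\ell\to U$ uniformly on $\overline B_R\times[-\frac12,0]$ as $\ell\to0$, for every $R$.
Since $m(0)=1$, this gives (iii), and also
\[
u(\xi,T)=U_0(\xi)+o(|\xi|^\alpha)\qquad\text{as }\xi\to0 .
\]
As $|U_0-\Phi|\le\eps_0|\xi|^\alpha$, Proposition~\ref{prop:branch} applies to $v_0=u(T)$.
Continuing $u$ after $T$ by $\underline v$ and by $\overline v$, we obtain two solutions with
datum $u_0$. This proves (ii).

\emph{No degenerate zero appears before $T$.}
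As $\lambda\to0$, \eqref{eq:Psi} shows that $u(t)\to\Gamma$ uniformly in $\R^N$, and in $C^1$
on $\{|\xi|\le\frac34\}$, uniformly for $t\in[0,T]$. With Lemma~\ref{lem:infty} we get, for
small $\lambda$,
\begin{equation}\label{eq:outside}
u\ge c\jx^{-\gamma\beta}\qquad\text{for }|\xi|\ge\tfrac12,\ 0\le t\le T .
\end{equation}
We claim that $\delta$ and $\lambda$ can be chosen so that $u(t)$, as a function of $\xi$, has
no degenerate zero in $\overline B_{3/4}$ for $0\le t<T$.

If not, take $\delta_n\to0$ and $\lambda_n\le\min\{\delta_n,\lambda_0(\delta_n)\}$, and
corresponding solutions with degenerate zeros $\xi_n$ at times $t_n<T_n=\lambda_n^2$. Since
$\Gamma$ has no critical zero outside $\Sigma$, we have $\xi_n\to0$. Put
$\ell_n:=2(|\xi_n|+\sqrt{T_n-t_n})\to0$ and $\tau_n:=\lambda_n^2/\ell_n^2$, and let $Z^n$ be
the function $Z_{\ell_n}$ of the $n$th solution. It has a degenerate zero $y_n$ at a time
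$\sigma_n\in[-\tau_n,0)$, with $|y_n|+\sqrt{-\sigma_n}=\frac12$. We show that, along a
subsequence,
\begin{equation}\label{eq:C2}
\|Z^n(\sigma_n)-U(\sigma_n)\|_{C^2(\overline B_1)}\longrightarrow0 .
\end{equation}

Suppose first that $\tau_n\ge1$. Lemma~\ref{lem:smooth} and Schauder estimates for the
rescaled equation \eqref{eq:Zloc} bound $Z^n$ in
$C^{2+\nu,1+\nu/2}(\overline B_1\times[-\frac14,0])$. Since $\delta_n\to0$, \eqref{eq:ident}
identifies the limit as $U$, and \eqref{eq:C2} follows.

Suppose next that $\tau_n<1$, that is, $\ell_n>\lambda_n$. By \eqref{eq:data} and
$\nu<\alpha-2$,
\[
|Z^n(y,-\tau_n)|\le C(1+|y|)^\alpha,\qquad
\|Z^n(-\tau_n)-U(-\tau_n)\|_{C^{2,\nu}(\overline B_3)}\longrightarrow0 .
\]
By \eqref{eq:point}, $Z^n$ is bounded on $B_3\times[-\tau_n,0]$. The $L^p$ and Schauder
estimates up to the initial time then bound it in
$C^{2+\nu,1+\nu/2}(\overline B_1\times[-\tau_n,0])$. If $\tau_n\to0$, \eqref{eq:C2} follows
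from the convergence at the initial time. If $\tau_n$ has a positive limit, it follows from
\eqref{eq:ident} as before.

By \eqref{eq:C2}, $U(\sigma)$ has a degenerate zero $y$ for some $\sigma\le0$ with
$|y|+\sqrt{-\sigma}=\frac12$. This contradicts Theorem~\ref{thm:profile}(i) if $\sigma<0$, and
Theorem~\ref{thm:profile}(iii) if $\sigma=0$. The claim is proved, and we fix $\delta$ and
$\lambda$ accordingly.

\emph{Proof of (i).}
Let $T'<T$. By Schauder estimates, $\{u(t):0\le t\le T'\}$ is compact in
$C^2(\overline B_{3/4})$. By Lemma~\ref{lem:morse}, the functions
$g_t:=|u(t)|^{q-1}\mathbf 1_{B_{1/2}}$ are bounded in $L^p(\R^2,d\xi)$ for $t\le T'$. For two
points $x,\bar x\in\R^N$, with $x'=|x'|\omega$ and $\bar x'=|\bar x'|\bar\omega$, we have
\[
|x-\bar x|^2=|\xi(x)-\xi(\bar x)|^2+|x'||\bar x'|\,|\omega-\bar\omega|^2 .
\]
Let $|\xi(\bar x)|\le\frac12$. If $|x'|\ge\frac14$, the integral of $G_\sigma(x-\bar x)$ over
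$\bar\omega\in S^{N-2}$ is therefore at most a constant times the two-dimensional heat kernel
at $\xi(x)-\xi(\bar x)$. If $|x'|<\frac14$, then $G_\sigma(x-\bar x)\le C$. H\"older's
inequality gives $\|S(\sigma)g_t\|_\infty\le C(T')\sigma^{-1/p}$ for $\sigma\le1$. For
$|\xi|\ge\frac12$, \eqref{eq:outside} gives $|x|^{-\gamma}|u|^{q-1}\le C(1+|x|^{-\gamma})$.

Thus \eqref{eq:kato} holds on $[0,T']$ with the exponent $\max\{1/p,\gamma/2\}<1$. By
Lemma~\ref{lem:crit}, every solution with datum $u_0$ coincides with $u$ on $[0,T']$ for all
$T'<T$, and by continuity on $[0,T]$. This proves (i), and with (ii) we get $T^*(u_0)=T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sel}]
By Lemma~\ref{lem:extremal}, the solutions assigned to $u_0+\delta\psi$ and to
$u_0-\delta\psi$ converge to $\overline u$ and to $\underline u$ as $\delta\downarrow0$. These
limits differ by Theorem~\ref{thm:main}(ii). If $\gamma>0$, all these data belong to
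$C_0(\R^N)$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The construction uses two space variables in an essential way, since the steady state $\Phi$
must have an isolated degenerate zero. For $N\ge3$ the splitting therefore takes place along
a sphere of codimension two. We do not know whether it can be confined to a single point in
these dimensions. This would seem to require an analogue of Theorem~\ref{thm:profile} near a
homogeneous steady state in $\R^N$ whose only degenerate zero is the origin.

The oddness of $F$ enters through the involution $J$, and the Borsuk--Ulam argument gives
little information on the profiles which it produces. It would be interesting to classify
them, and to find a construction which covers $\lambda_+u_+^q-\lambda_-u_-^q$ with
$\lambda_+\ne\lambda_-$.

Finally, at the time $T^*$ our solution vanishes on $\Sigma$ exactly to the order $2/(1-q)$.
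We expect that, for regular data and away from the singularity of the weight, a zero of this
order is necessary for uniqueness to be lost at a point, but we have not proved it.

\end{document}
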